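\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\Sa{S^{\langle\alpha\rangle}}
\def\Ta{T^{\langle\alpha\rangle}}
\def\Ca{C^{\langle\alpha\rangle}}

\begin{document}

\title[A short proof of the Geh\'er--Mori theorem]{A short proof of the Geh\'er--Mori theorem on maps that preserve a fixed quantum angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(H)$ be the space of pure states over a complex Hilbert space $H$ of dimension at least three. Uhlhorn proved that a bijection of $P(H)$ which preserves orthogonality in both directions comes from a unitary or an antiunitary operator. Geh\'er and Mori showed that orthogonality may be replaced by any one quantum angle $\alpha$ with $\frac{\pi}{4}<\alpha<\frac{\pi}{2}$. We give a short and elementary proof of their theorem. It treats all dimensions and all these angles together, and Uhlhorn's theorem is the only preserver result it uses. The main step is the observation that five points in general position in a projective plane are simultaneously at angle $\alpha$ from only finitely many points of that plane.
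\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Throughout, $H$ is a complex Hilbert space whose inner product is linear in the first variable, and $\T$ is the set of complex numbers of modulus one. The one-dimensional subspaces of $H$ are called \emph{lines}, or pure states, and they form the \emph{projective space} $P(H)$. We write $[v_1,\dots,v_n]$ for the span of the unit vectors $v_1,\dots,v_n$; in particular, the symbol $[v]$ is only used when $\|v\|=1$. The \emph{quantum angle} of two lines is
$$
\measuredangle([u],[v]) := \arccos|\langle u,v\rangle|.
$$
A \emph{Wigner symmetry} is a map $[v]\mapsto[Uv]$, where $U$ is a unitary or an antiunitary operator on $H$. By Wigner's theorem \cite{W}, these are the only bijections of $P(H)$ that preserve all quantum angles. Uhlhorn found that the right angle alone is enough.

\begin{theorem}[Uhlhorn, \cite{U}]\label{thm:U}
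If $\dim H\geq 3$, then every bijection of $P(H)$ that preserves orthogonality in both directions is a Wigner symmetry.
\end{theorem}

It is natural to ask whether another angle $0<\alpha<\frac{\pi}{2}$ can play the same role. Li, Plevnik and \v{S}emrl \cite{LPS} gave a partial answer for real spaces. Geh\'er \cite{G} settled the real case, the case $H=\C^2$, and the complex case with $\alpha\leq\frac{\pi}{4}$. The remaining case is the following theorem, and our purpose is to give a simpler proof of it.

\begin{theorem}[Geh\'er--Mori, \cite{GM}]\label{thm:main}
Suppose that $\dim H\geq 3$ and $\frac{\pi}{4}<\alpha<\frac{\pi}{2}$. If a bijection $\phi\colon P(H)\to P(H)$ satisfies
\begin{equation}\label{eq:ass}
\measuredangle([u],[v])=\alpha \;\iff\; \measuredangle(\phi([u]),\phi([v]))=\alpha \qquad ([u],[v]\in P(H)),
\end{equation}
then it is a Wigner symmetry.
\end{theorem}

Let us recall how the original proof goes; we know of no other. Call two lines \emph{adjacent} if their quantum angle is $\alpha$. As in \cite{G,GM}, the \emph{$\alpha$-set} $\Sa$ of $S\subset P(H)$ consists of the lines adjacent to all elements of $S$. A \emph{projective line} is a set $P(L)\subset P(H)$ with $\dim L=2$, and lines are \emph{collinear} if some projective line contains them. Geh\'er and Mori consider \emph{highly-$\alpha$-symmetric} sets: infinite sets $T$ such that $\Ta$ is infinite and $(\Sa)^{\langle\alpha\rangle}=T$ for all three-element subsets $S\subset T$. Most of their work goes into showing that such a set is a circle in a projective line. For this they decompose the $\alpha$-set of a pair into a one-parameter family of spheres and study how the $\alpha$-set of a third line meets each sphere, separately for $\dim H\geq4$ and $\dim H=3$. They deduce that $\phi$ preserves projective lines, with an additional argument for $\dim H=3$ and $\cos^2\alpha=\frac13$, and finish with the two-dimensional theorem of \cite{G}.

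We keep their idea of recognising circles through triples, but use a weaker notion.

\begin{definition}[$\alpha$-circle]\label{def:alpha-circle}
A set $T\subset P(H)$ is an $\alpha$-circle if $T$ and $\Ta$ are infinite, and $\Sa=\Ta$ for every three-element subset $S\subset T$.
\end{definition}

Section \ref{sec:2} shows that every circle is an $\alpha$-circle. In Section \ref{sec:3} we prove that every $\alpha$-circle contains three collinear lines. The new point is to look at five elements at once: a single elimination then replaces the analysis of the spheres, in all dimensions. It follows quickly that $\phi$ maps all circles onto circles. In Section \ref{sec:proof} we read off orthogonality from the $\alpha$-sets of circles and apply Theorem \ref{thm:U}. Thus we need neither the preservation of projective lines nor the two-dimensional theorem. No result of \cite{G} or \cite{GM} is assumed in the proof, and the computations we share with \cite{GM} are pointed out where they occur.

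\section{Some preliminary observations}\label{sec:2}

Fix $H$, $\alpha$ and $\phi$ as in Theorem \ref{thm:main}, and put $a:=\cos\alpha$, so that $0<a<\frac{1}{\sqrt2}$. For $p,q\in\C$ we have
\begin{equation}\label{eq:three}
|p+\lambda q|=a \text{ for three different } \lambda\in\T \;\;\Longrightarrow\;\; pq=0.
\end{equation}
Indeed, the equation prescribes $\Re(\lambda\overline{p}q)$, and a straight line meets $\T$ at most twice.

\begin{definition}[Circle, \cite{GM}]\label{def:circle}
Let $e_1,e_2$ be orthonormal, $L:=[e_1,e_2]$, $c\geq d>0$ and $c^2+d^2=1$. The circle with these data is
\begin{equation}\label{eq:circle}
C=\{[ce_1+\lambda de_2]\colon\lambda\in\T\}=\{[v]\in P(L)\colon|\langle v,e_1\rangle|=c\}.
\end{equation}
\end{definition}

Note that $c\geq\frac{1}{\sqrt2}>a$. The Bloch representation
$$
[\cos t\cdot e_1+\lambda\sin t\cdot e_2]\mapsto(\lambda\sin2t,\cos2t)\qquad\left(0\leq t\leq\tfrac{\pi}{2},\ \lambda\in\T\right)
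$$
identifies $P(L)$ with the unit sphere of $\C\times\R$, and the spherical distance is twice the quantum angle. So the circles in $P(L)$ are just the ordinary circles on this sphere. The circle \eqref{eq:circle} has centre $[e_1]$, its radius is determined by $c$, and it is a great circle exactly when $c=d$. In particular, any three collinear lines lie on a circle.

For a finite-dimensional subspace $M\neq H$ and a vector $u\in M$, set
$$
\Sigma(M,u):=\left\{[u+h]\colon h\perp M,\ \|h\|^2=1-\|u\|^2\right\}.
$$
This set is empty if $\|u\|>1$, and equals $\{[u]\}$ if $\|u\|=1$. If $0<\|u\|<1$, then it is a non-empty union of circles $\{[u+\mu h]\colon\mu\in\T\}$. The formula in the next lemma is that of \cite[Lemma 2.5]{GM}.

\begin{lemma}\label{lem:alpha-set}
If $S$ is a three-element subset of the circle \eqref{eq:circle}, then
$$
\Sa=\Ca=\Sigma\left(L,\tfrac{a}{c}e_1\right)\cup\Sigma\left(L,\tfrac{a}{d}e_2\right).
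$$
In particular, every circle is an $\alpha$-circle.
\end{lemma}

\begin{proof}
A line $[w_1e_1+w_2e_2+h]$ with $h\perp L$ is adjacent to $[ce_1+\lambda de_2]$ if and only if $|cw_1+\overline{\lambda}dw_2|=a$. If this holds for three values of $\lambda$, then \eqref{eq:three} shows that $(|w_1|,|w_2|)$ is $(\frac ac,0)$ or $(0,\frac ad)$. Conversely, in these two cases it holds for all $\lambda\in\T$. Finally, $\Ca$ is infinite because $a<c$.
\end{proof}

The second lemma isolates an argument which appears in several forms in \cite[Sections 3 and 4]{GM}.

\begin{lemma}\label{lem:outside}
Let $M\neq H$ be a finite-dimensional subspace, $u\in M$, $\|u\|<1$ and $\rho:=\sqrt{1-\|u\|^2}$. Suppose that $[m+k]$, where $m\in M$ and $0\neq k\perp M$, is adjacent to all elements of $\Sigma(M,u)$. Then
$$
m\perp u,\qquad\rho\|k\|=a,\qquad M^\perp=\C k.
$$
\end{lemma}

\begin{proof}
Taking $h=\mu\rho k/\|k\|$, we get $\big|\langle u,m\rangle+\mu\rho\|k\|\big|=a$ for all $\mu\in\T$. By \eqref{eq:three}, this gives the first two assertions. If $M^\perp\neq\C k$, then we can also take $h\perp k$. But then $[u+h]$ is orthogonal to $[m+k]$, and not adjacent to it.
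\end{proof}

\section{The structure of $\alpha$-circles}\label{sec:3}

We start with the finiteness statement on which the proof rests. The elimination below is a classical one from kinematics, where it shows that a planar platform on three legs of given lengths has in general at most six positions; see \cite{GSR,WCZ}.

\begin{lemma}\label{lem:five}
Let $M$ be a three-dimensional subspace, and let $v_1,\dots,v_5\in M$ be vectors, any three of which are linearly independent. Then the vectors $u\in M$ with $|\langle v_j,u\rangle|=a$ $(j=1,\dots,5)$ lie on finitely many lines.
\end{lemma}

\begin{proof}
By the independence assumption, $v_4$ and $v_5$ are non-zero multiples of vectors
$$
s_1v_1+s_2v_2+v_3\qquad\text{and}\qquad t_1v_1+t_2v_2+v_3,
$$
where $s_j$, $t_j$ and $s_j-t_j$ are non-zero for $j=1,2$. (For example, $s_1=t_1$ would make $v_2,v_4,v_5$ dependent.) After multiplying $u$ by an element of $\T$, we have
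$$
\langle v_1,u\rangle=a\lambda,\qquad\langle v_2,u\rangle=a,\qquad\langle v_3,u\rangle=a\mu
$$
with $\lambda,\mu\in\T$, and these two numbers determine $u$. Put $p:=s_1\lambda+s_2$ and $q:=t_1\lambda+t_2$. The conditions for $j=4,5$ prescribe $|p+\mu|$ and $|q+\mu|$. Hence there are real constants $A,B$, independent of $u$, such that
$$
\overline{p}\mu+p\overline{\mu}=A-|p|^2,\qquad\overline{q}\mu+q\overline{\mu}=B-|q|^2.
$$
Eliminating $\overline{\mu}$, we obtain $Q(\lambda)\mu=R(\lambda)$, where
$$
Q(\lambda):=\overline{p}q-p\overline{q},\qquad R(\lambda):=Aq-Bp-pq(\overline{p}-\overline{q}).
$$
Therefore $\lambda$ is a zero of $|R|^2-|Q|^2$.

As $\overline{\lambda}=\lambda^{-1}$ on $\T$, all these functions are Laurent polynomials in $\lambda$. The exponents in $Q$ lie between $-1$ and $1$. Those in $R$ lie between $-1$ and $2$, and the extreme coefficients of $R$ are
$$
r_2=-s_1t_1\overline{(s_2-t_2)}\neq0,\qquad r_{-1}=-s_2t_2\overline{(s_1-t_1)}\neq0.
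$$
So the coefficient of $\lambda^3$ in $|R|^2-|Q|^2$ is $r_2\overline{r_{-1}}\neq0$, and only finitely many values of $\lambda$ are possible. Exchanging $v_1$ and $v_3$ gives the same for $\mu$.
\end{proof}

\begin{lemma}\label{lem:collinear}
Every $\alpha$-circle $T$ contains three different collinear lines.
\end{lemma}

\begin{proof}
Suppose not. Then any three elements of $T$ span a three-dimensional subspace.

\emph{Case 1. $\Ta\subset P(M)$ for every such subspace $M$.} If four elements of $T$ were linearly independent, then the four subspaces spanned by three of them would intersect in $\{0\}$, and $\Ta$ would be empty. So $T$ and $\Ta$ lie in one and the same $P(M)$. By Lemma \ref{lem:five}, $\Ta$ is finite, a contradiction.

\emph{Case 2. $\Ta\not\subset P(M)$ for some $M=[v_1,v_2,v_3]$ spanned by three elements $[v_j]\in T$.} For $\lambda=(\lambda_1,\lambda_2,\lambda_3)\in\T^3$, let $u_\lambda\in M$ be the unique vector with $\langle v_j,u_\lambda\rangle=a\lambda_j$ $(j=1,2,3)$. Then
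$$
\Ta=\{[v_1],[v_2],[v_3]\}^{\langle\alpha\rangle}=\bigcup_{\lambda\in\T^3}\Sigma(M,u_\lambda),
$$
so the open set $\Omega:=\{\lambda\in\T^3\colon\|u_\lambda\|<1\}$ is non-empty. Varying one coordinate of $\lambda$ at a time, we see that the vectors $u_\lambda$ $(\lambda\in\Omega)$ span $M$ and do not lie on finitely many lines.

By Lemma \ref{lem:outside}, an element of $T\setminus P(M)$ is orthogonal to all these vectors, hence to $M$, and it can exist only if $\dim M^\perp=1$. So there is at most one such element, and $T\cap P(M)$ is infinite. Each $[v]\in T\cap P(M)$ is adjacent to the elements of $\Sigma(M,u_\lambda)$, so $|\langle v,u_\lambda\rangle|=a$ for all $\lambda\in\Omega$. Again this contradicts Lemma \ref{lem:five}.
\end{proof}

Next we compare an $\alpha$-circle with the circle through a collinear triple of its elements. The test vector $w$ below is adapted from the proof of \cite[Lemma 4.3]{GM}.

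\begin{lemma}\label{lem:compare}
Let $T$ be an $\alpha$-circle and $C$ a circle with $\#(T\cap C)\geq3$. If $T\not\subset C$, then $\#(T\setminus C)=1$ and $\#(C\setminus T)=\infty$.
\end{lemma}

\begin{proof}
Write $C$ as in \eqref{eq:circle}, and put $\rho:=\sqrt{1-a^2/c^2}$. A common triple gives $\Ta=\Ca\supset\Sigma(L,\frac ace_1)$. Take any $[z]\in T\setminus C$, and write $z=m+k$ with $m\in L$, $k\perp L$. If $k=0$, then adjacency to $\Sigma(L,\frac ace_1)$ means $|\langle z,e_1\rangle|=c$, that is, $[z]\in C$. Hence $k\neq0$, and Lemma \ref{lem:outside} yields
\begin{equation}\label{eq:z}
m\perp e_1,\qquad\rho\|k\|=a,\qquad L^\perp=\C k.
\end{equation}

We claim that \emph{no other circle in $P(L)$ with the same radius as $C$ contains two elements of $T\cap C$.} Indeed, let $[f]\in P(L)$, and assume that $\widetilde{C}:=\{[v]\in P(L)\colon|\langle v,f\rangle|=c\}$ contains two such elements. Since $|\frac ac\langle f,m\rangle|\leq\frac ac<2a$, there is a $\mu\in\T$ with $|\frac ac\langle f,m\rangle+\mu a|=a$. Consider the unit vector
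$$
w:=\frac{a}{c}f+\mu\rho\frac{k}{\|k\|}.
$$
The line $[w]$ is adjacent to all elements of $\widetilde{C}$, and by \eqref{eq:z} also to $[z]$. It is thus adjacent to three elements of $T$, so $[w]\in\Ta=\Ca$. This says that $|\langle v,f\rangle|=c$ for all $[v]\in C$, whence $\widetilde{C}=C$, as claimed.

Now work on the Bloch sphere. Among three points of $T\cap C$ there are two which are not diametrically opposite on $C$. Let $\Pi$ be the plane through these two points and the centre of the sphere. By the claim, the reflection in $\Pi$ maps $C$ onto itself, so the plane of $C$ is equal or perpendicular to $\Pi$. In the second case $\Pi$ would contain the axis of $C$ and meet $C$ in diametrically opposite points. Therefore $C$ is a great circle, that is, $c=d$.

Infinitely many great circles pass through two antipodal points. By the claim, $T$ therefore misses at least one point of each antipodal pair of $C$, and $C\setminus T$ is infinite. Moreover, as $c=d$, we may replace $e_1$ by $e_2$ in \eqref{eq:z}. Thus $m=0$, and $[z]=L^\perp$ is the only element of $T\setminus C$.
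\end{proof}

The two cardinalities in this lemma differ, while our assumptions on $\phi$ and $\phi^{-1}$ are the same. This gives the main result of the section.

\begin{corollary}\label{cor:circles}
The maps $\phi$ and $\phi^{-1}$ send circles onto circles.
\end{corollary}

\begin{proof}
By \eqref{eq:ass} and bijectivity, $\phi(\Sa)=\phi(S)^{\langle\alpha\rangle}$ for all $S\subset P(H)$. Hence $\phi$ and $\phi^{-1}$ send $\alpha$-circles onto $\alpha$-circles. Let $C$ be a circle. By Lemmas \ref{lem:alpha-set} and \ref{lem:collinear}, the $\alpha$-circle $\phi(C)$ has three elements in common with some circle $C'$. Then the $\alpha$-circle $\phi^{-1}(C')$ has three elements in common with $C$, and Lemma \ref{lem:compare} gives
$$
\#\big(C'\setminus\phi(C)\big)=\#\big(\phi^{-1}(C')\setminus C\big)\leq1.
$$
The same lemma, applied to $\phi(C)$ and $C'$, now forces $\phi(C)\subset C'$. By symmetry $\phi^{-1}(C')\subset C$, so $\phi(C)=C'$. The argument applies equally to $\phi^{-1}$.
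\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to express orthogonality in terms of circles and $\alpha$-sets.

\begin{lemma}\label{lem:orth}
Two different lines $[x]$ and $[y]$ are orthogonal if and only if there is a circle $C$ such that $[x],[y]\in\Ca$ and no circle contained in $\Ca$ passes through $[x]$.
\end{lemma}

\begin{proof}
Let $C$ be such a circle, written as in \eqref{eq:circle}. In Lemma \ref{lem:alpha-set}, the set $\Sigma(L,\frac ace_1)$ is a union of circles, and $\Sigma(L,\frac ade_2)$ is empty or a union of circles unless $d=a$. Hence $d=a$, $[x]=[e_2]$ and $[y]\in\Sigma(L,\frac ace_1)$. In particular, $x\perp y$.

Conversely, let $x\perp y$, and choose a unit vector $g$ orthogonal to both. Let $C$ be the circle with the data
$$
d:=a,\qquad c:=\sqrt{1-a^2}>a,\qquad e_1:=\frac ac\,y+\sqrt{1-\frac{a^2}{c^2}}\,g,\qquad e_2:=x.
$$
The orthogonal projection of $y$ onto $L=[e_1,e_2]$ is $\frac ace_1$. So $\Ca=\Sigma(L,\frac ace_1)\cup\{[x]\}$ contains $[x]$ and $[y]$. All elements of $\Ca\setminus\{[x]\}$ are orthogonal to $[x]$, whereas a projective line through $[x]$ has only one such element. Hence no circle in $\Ca$ passes through $[x]$.
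\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The maps $\phi$ and $\phi^{-1}$ respect $\alpha$-sets, and by Corollary \ref{cor:circles} they send circles onto circles. By Lemma \ref{lem:orth}, both preserve orthogonality. Theorem \ref{thm:U} now shows that $\phi$ is a Wigner symmetry.
\end{proof}

We end with a remark on completeness. Our reduction to Theorem \ref{thm:U} uses orthogonal projections onto finite-dimensional subspaces only, so it is valid in every complex inner product space of dimension at least three. In such a space, a bijection of $P(H)$ that preserves orthogonality in both directions is induced by a bijective linear or conjugate-linear isometry \cite[Section 3]{G}. Our proof therefore also gives the extension of Theorem \ref{thm:main} to inner product spaces noted at the end of \cite{GM}.

\end{document}
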